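\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Complex}{\mathbb C}
\newcommand{\Integers}{\mathbb Z}
\newcommand{\Sphere}{\mathbb S}

\title[Resonance counting for potentials of arbitrary sign]
{Optimal lower bounds for resonance counting functions for nonlocal
Schr\"odinger operators with potentials of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It has been conjectured that, for $d$ odd and $V\neq 0$ real, bounded and
compactly supported, $-\Delta+V$ on $\Real^d$ has at least $cr^d$ resonances of
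modulus at most $r$. We prove this bound when an arbitrarily small multiple of
one fixed self-adjoint smoothing convolution operator is added to $-\Delta$,
assuming only a mild thickness condition on the support of $V$. For $d$ even we
prove the same bound for the relativistic operator $\sqrt{-\Delta+M^2}+V$ on each
nonphysical sheet. Without any condition on the support, all but finitely many
sheets have counting functions of maximal order of growth.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove lower bounds of the optimal size $r^d$ on resonance
counting functions for real potentials on $\Real^d$, $d\geq2$, with no assumption
of sign, symmetry, smoothness or genericity. We do so for two nonlocal kinetic
energies. One is an arbitrarily small smoothing perturbation of $-\Delta$, and
the other is the relativistic kinetic energy.

We first recall the situation for $-\Delta+V$, $V\in L^\infty_{\comp}(\Real^d)$.
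The number of resonances of modulus at most $r$ is $O(r^d)$ if $d$ is odd
\cite{zwupper}, and the same holds on each sheet of the logarithmic cover if $d$
is even \cite{vodev}. Complex-valued potentials may have no resonances
\cite{chex}. For real $V\ne0$ and odd $d$, a lower bound $cr^d$ has been
conjectured; see \cite{sm-zw,zwsurvey}. The order $d$ is attained by certain
radial potentials \cite{zwrad} and by generic potentials
\cite{ch-hi1,ch-hi2,dinh-vu,cun}. The published bounds for general real
potentials are much smaller. In odd dimensions S\'a Barreto \cite{sab} obtained a
linear bound along a sequence of radii for smooth $V$, and Smith and Zworski
\cite{sm-zw} proved that resonances exist for bounded $V$. In even dimensions
there are logarithmic bounds; see \cite{chrig} and the references there.

More is known if $V$ has fixed sign. In odd dimensions there are then at least
$cr^{d-1}$ purely imaginary resonances \cite{l-p,vasy}. In even dimensions
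Christiansen \cite{ch} proved that the counting function of each nonphysical
sheet has order $d$ if, in addition, $|V|$ is bounded below on a ball. The proof
shows that a determinant $\prod(1+\mu_j)$ is large on the imaginary axis. The
sign of $V$ and the parity of $d$ together keep the $\mu_j$ away from $-1$. We
show that for a nonlocal kinetic energy self-adjointness can take the place of
the sign condition.

We consider $P=p(\sqrt{-\Delta})+V$, where either
\begin{equation}\label{eq:S}
p(\lambda)=\lambda^2+\epsilon e^{-\sqrt\lambda},\qquad
\epsilon\in\Real,\quad 0<|\epsilon|\le1,
\end{equation}
or
\begin{equation}\label{eq:R}
p(\lambda)=\lambda(1+M^2/\lambda^2)^{1/2},\qquad M\geq0.
\end{equation}
In the first case
$$P=-\Delta+\epsilon W+V,\qquad W=\exp(-(-\Delta)^{1/4}).$$
The operator $W$ is self-adjoint, commutes with Euclidean motions, and maps
$H^{-s}$ to $H^s$ for every $s$. In the second case $P=\sqrt{-\Delta+M^2}+V$.

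Fix a large $r_0$. In case \eqref{eq:S} let
$\Lambda=\{|\lambda|>r_0,\ |\arg\lambda|<7\pi/8\}$, and in case \eqref{eq:R} let
$\Lambda$ be the logarithmic cover of $\{|\lambda|>r_0\}$. Set
$$\Lambda_m=\{\lambda\in\Lambda:\ 2\pi m<\arg\lambda<2\pi(m+1)\}.$$
The resolvent $(P-p(\lambda))^{-1}$ is bounded on $L^2(\Real^d)$ for
$\lambda\in\Lambda_0$. As shown in Section \ref{s:det}, its cut-off continues
meromorphically to $\Lambda$, and the resonances are the poles of the
continuation. Among those with $2r_0\le|\lambda|\le r$, counted with
multiplicity, let $n(r)$ be the number with $-3\pi/4<\arg\lambda\le0$. In case
\eqref{eq:R}, let $n_m(r)$ be the number on $\Lambda_m$.

Call $x$ a {\em thick point} of $V$ if
$$\limsup_{s\downarrow0}s^{-d}\,|\{y:\ |y-x|<s,\ V(y)\ne0\}|>0.$$
We say that $V$ has {\em thick support} if every boundary point of the unbounded
component of $\Real^d\setminus\supp V$ is thick. This holds, for example, if
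$\supp V$ is a finite union of closures of Lipschitz domains and $V\neq0$ almost
everywhere on it. It places no restriction on how fast $V$ vanishes or
oscillates.

Our main results are the following two theorems.

\begin{thm}\label{t:odd}
Let $d\geq3$ be odd, and let $V\in L^\infty_{\comp}(\Real^d;\Real)$ be nonzero
with thick support. There are constants $c,C>0$ such that, for each real
$\epsilon$ with $0<|\epsilon|\le1$, the counting function of
$-\Delta+\epsilon W+V$ satisfies
$$cr^d\le n(r)\le Cr^d$$
for all sufficiently large $r$.
\end{thm}

\begin{thm}\label{t:even}
Let $d\geq 2$ be even, let $V\in L^\infty_{\comp}(\Real^d;\Real)$ be nonzero, and
let $P=\sqrt{-\Delta+M^2}+V$. Then $n(r)=O(r^d)$ and $n_m(r)=O(r^d)$ for each
$m$. Moreover, there are constants $c>0$ and $m_0$ with the following properties.
\begin{enumerate}
\item If $\mathcal M\subset\Integers\setminus\{0\}$ is finite and $r$ is
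sufficiently large, then $n_m(r)\geq cr^d$ for all but at most $m_0$ elements $m$
of $\mathcal M$. In particular,
$$\limsup_{r\to\infty}r^{-d}n_m(r)\geq c$$
for all but at most $m_0$ nonzero integers $m$.
\item If $V$ has thick support and $m\ne0$, then $n(r)\geq cr^d$ and
$n_m(r)\geq cr^d$ for all sufficiently large $r$.
\end{enumerate}
\end{thm}

We do not prove the conjecture for $-\Delta+V$ itself. The constants in Theorem
\ref{t:odd} are independent of $\epsilon$, but the radius beyond which we obtain
the lower bound tends to infinity as $\epsilon\to0$. We also do not know whether
thickness can be omitted from Theorem \ref{t:odd}.

The resonances are not supplied by the change of kinetic energy alone. For both
choices of $p$ there are none in $\Lambda$ if $V=0$. There are also none for the
complex potential $(x_1+ix_2)1_{\{|x|<1\}}$, which has thick support; see Section
\ref{s:det}.

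The proof also gives a relativistic counterpart of the theorem of \cite{ch} in
odd dimensions, with no condition on the support.

\begin{thm}\label{t:sign}
Let $d\geq3$ be odd, and let $V\in L^\infty_{\comp}(\Real^d)$ be nonzero, with
$V\geq0$ or $V\le0$. Then for $\sqrt{-\Delta+M^2}+V$ and each $m\neq0$, both
$n(r)$ and $n_m(r)$ lie between two positive multiples of $r^d$ for all
sufficiently large $r$.
\end{thm}

For $M=0$ and odd $d$, Toprak \cite{toprak} obtained the continuation to the
logarithmic cover and an upper bound on the number of resonances. Resonances of a
related model in quantum optics are studied in \cite{hksw}. We know of no
published lower bound on the counting functions in Theorems
\ref{t:odd}--\ref{t:sign}.

The idea of the proof is as follows. At $\lambda=-i\sigma$ the continued free
resolvent is the sum of two terms. The first is the $L^2$ resolvent at the energy
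$p(-i\sigma)$, and the second is exponentially large. For $-\Delta$ this energy
is real. In the setting of Theorems \ref{t:odd} and \ref{t:even} there are many
$\sigma$ for which the energy is not real while the large term is exactly
self-adjoint. The sum then has imaginary part of one sign, and no real potential
can cancel it. This imaginary part is very small, and we use propagation of
smallness to show that it is enough.

The plan of bounding a determinant from below on the imaginary axis comes from
\cite{ch}. The use of the antipodal map goes back to Lax and Phillips \cite{l-p};
see also \cite{vasy,ch-hi4}. The monotonicity in $V$ used in those papers is not
available here, and Lemma \ref{l:large} replaces it.

Throughout, $c$ and $C$ are positive constants which may change from line to
line. They may depend on $d$, $V$ and $M$, but not on $\epsilon$ or $m$ unless
this is indicated. The meaning of ``sufficiently large'' may depend on all of
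these.

\section{Some complex analysis}\label{s:complex}

This section contains two tools. Lemma \ref{l:zeros} produces zeros from growth.
Lemmas \ref{l:prop} and \ref{l:thick} bound an entire function $u$ in terms of a
weak norm of $Vu$.

\begin{lemma}\label{l:zeros}
Let $U\subset\Complex$ be a bounded simply connected domain, $z_0\in U$, and
$C_0,c_0>0$. Let $I\subset U$ be either a closed disk or, if $U$ is invariant
under conjugation, a closed real interval of positive length. There is an
$\eta>0$ with the following property. Suppose $N>0$, $f$ is analytic in $U$, and
$$\log|f|\le C_0N\ \text{in }U,\qquad
\big|\log|f|\big|\le\eta N\ \text{on }I,\qquad \log|f(z_0)|\geq c_0N.$$
If $I$ is an interval, suppose also that $f(\overline z)=\overline{f(z)}$. Then
$f$ has at least $\eta N$ zeros in $U$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $f_k$, $N_k$ with $\eta=1/k$. Let $g\geq0$ be
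the Green function of $U$, and set
$$v_k=N_k^{-1}\Big(\log|f_k|+\sum_{f_k(w)=0}g(\cdot,w)\Big),$$
where zeros are repeated according to multiplicity. Then $v_k$ is harmonic,
$v_k(z_0)\geq c_0$, and $v_k\le C_0$ by the maximum principle. The integral of
$g(\cdot,w)$ over $I$, with respect to area or length, is bounded uniformly in
$w$. Hence $\int_I|v_k|=O(1/k)$.

By Harnack's inequality a subsequence converges locally uniformly to a harmonic
function $v$ with $v(z_0)\geq c_0$ and $v=0$ on $I$. If $I$ is a disk, then
$v\equiv0$. If $I$ is an interval, then $v(\overline z)=v(z)$. The analytic
function $\partial_zv$ therefore vanishes on $I$, and again $v\equiv0$. In either
case we have a contradiction.
\end{proof}

For $x\in\Real^d$ let $Q_\Complex(x,s)\subset\Complex^d$ be the closed polydisk
with center $x$ and all radii $s$, and let $Q(x,s)=Q_\Complex(x,s)\cap\Real^d$.
We write $\|\cdot\|_{-2}$ for the norm of $H^{-2}(\Real^d)$. Fix $R$ so that
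$\supp V\subset B=\{|x|<R\}$.

\begin{lemma}\label{l:prop}
Suppose $|Q(x_0,s)\cap\{V\ne0\}|>\alpha|Q(x_0,s)|$ with $\alpha>0$. There are
$\theta\in(0,1)$, depending only on $d$ and $\alpha$, and
$C=C(V,x_0,s,\alpha)\geq1$ with the following property. If $u$ is entire,
$0<\eta\le N$, $\|Vu\|_{-2}\le\eta$, and $|u|\le N$ on $Q_\Complex(x_0,2s)$, then
$$|u|\le C\eta^\theta N^{1-\theta}\quad\text{on }Q_\Complex(x_0,s).$$
\end{lemma}

\begin{proof}
We first recall a classical estimate; compare \cite{vessella}. Suppose $|f|\le1$
on $Q_\Complex(x_0,2s)$, with $f$ entire, and $|f|\le\delta\le1$ on a subset of
$Q(x_0,s)$ of relative measure at least $\alpha$. Then
\begin{equation}\label{eq:twoconst}
|f|\le\delta^{\theta_0}\quad\text{on }Q_\Complex(x_0,s),\qquad
\theta_0=\theta_0(d,\alpha)\in(0,1).
\end{equation}
To see this, take $x_0=0$, $s=1$ and $f\not\equiv 0$. If $d=1$, then $-\log|f|$
is a nonnegative harmonic function plus a sum of Green functions $g(\cdot,w)$ of
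the disk of radius $2$. Each of these terms $v$ satisfies
$\int_{-1}^1v\,dx\le Cv(\zeta)$ for $|\zeta|\le1$, with an absolute constant.
This follows from Harnack's inequality, except for $g(\cdot,w)$ with
$|w|\le3/2$, where the left side is bounded above and the right side is bounded
below. Summing gives \eqref{eq:twoconst}. If $d>1$, the
$x'\in[-1,1]^{d-1}$ over which the slice of the given set has relative measure at
least $\alpha/2$ form a set of relative measure at least $\alpha/2$. Apply the
case $d=1$ on these slices, and then use induction.

Now choose $\psi\in C_c^\infty(\{|x|<1\})$ with integral $1$, and put
$\psi_\rho=\rho^{-d}\psi(\cdot/\rho)$. The closed sets
$$Z_j=\{x\in Q(x_0,s):\ |V*\psi_\rho(x)|\geq1/j\ \text{ for all }0<\rho\le1/j\}$$
increase with $j$, and their union contains almost every point of $Q(x_0,s)$ at
which $V\neq0$. Fix $j$ with $|Z_j|\geq\alpha|Q(x_0,s)|$. For $x\in Z_j$ and
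$\rho\le\rho_0=\min(1/j,s/2)$, Cauchy's estimate for $\nabla u$ gives
$$|u(x)|/j\le|(Vu)*\psi_\rho(x)|+C\rho N\le C\rho^{-2-d/2}\eta+C\rho N.$$
Taking $\rho=\rho_0(\eta/N)^{2/(d+6)}$, we obtain
$|u|/N\le C(\eta/N)^{2/(d+6)}$ on $Z_j$. It remains to apply
\eqref{eq:twoconst} to $u/N$.
\end{proof}

Near a thick point the exponent can be taken as close to $1$ as we wish.

\begin{lemma}\label{l:thick}
Let $x_0$ be a thick point of $V$ and let $0<\vartheta<1$. There are $s,C>0$ with
the following property. If $u$ is entire, $0<\eta\le N$, $\|Vu\|_{-2}\le\eta$,
and $|u|\le N$ on $Q_\Complex(0,2R)$, then
$|u|\le C\eta^{\vartheta}N^{1-\vartheta}$ on $Q(x_0,s)$.
\end{lemma}

\begin{proof}
There are $\alpha>0$ and radii $s_j$, with $s_1\le R/2$ and $s_{j+1}\le s_j/2$,
such that Lemma \ref{l:prop} applies to every $Q(x_0,s_j)$ with this $\alpha$,
and hence with the same $\theta$. By induction,
$|u|\le C_j\eta(N/\eta)^{(1-\theta)^j}$ on $Q_\Complex(x_0,s_j)$. Choose $j$ with
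$(1-\theta)^j\le1-\vartheta$.
\end{proof}

\section{Scalar functions whose zeros are the resonances}\label{s:det}

In this section $V\in L^\infty_{\comp}(\Real^d;\Real)$ is arbitrary and $d\geq2$
may have either parity. Let $\Omega\subset\Complex$ be the projection of
$\Lambda$, and let $\Omega'$ be the part of $\Omega$ outside the sector
$|\arg\lambda|<\pi/4$.

Put $k=2$ in case \eqref{eq:S} and $k=1$ in case \eqref{eq:R}. The function
$p(t)-t^k$ is bounded on $\Omega\cup[0,\infty)$, and its derivative is $O(1/|t|)$
for large $t$ in the right half plane. Thus, if $r_0$ is large,
\begin{equation}\label{eq:pdiff}
|p(t)-p(\lambda)|\geq|t-\lambda|/2,\qquad t\geq0,\ \lambda\in\Omega.
\end{equation}
The same holds for complex $t$ with $|t-\lambda|\le2$ if
$\lambda\in\Omega\setminus\Omega'$. Increasing $r_0$, we see that $p(\lambda)$ is
not in $[-1-\|V\|_\infty,\infty)$ when $\lambda\in\Omega\setminus\Real_+$. Hence
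it is not in the spectrum of $P$ or of $P_0=p(\sqrt{-\Delta})$.

Let $\chi$ be the characteristic function of $B$. For
$\lambda\in\Omega\setminus\Real_+$ define operators on $L^2(B)$ by
\begin{align}
G(\lambda)&=\chi(P_0-p(\lambda))^{-1}\chi,\nonumber\\
\tau(\lambda)&=(I+VG(\lambda))^{-1}V=V-V(P-p(\lambda))^{-1}V.\label{eq:tau}
\end{align}
The operator $G(\lambda)$ is compact. On $\Omega'$ we have
$\|G(\lambda)\|\le C/|\lambda|$ and $\|\tau(\lambda)\|\le C$. Let $A(t)$ be the
operator on $L^2(B)$ with kernel
$\int_{\Sphere^{d-1}}e^{it(x-y)\cdot\omega}d\omega$, and set
$$T(\lambda)=(2\pi)^{1-d}\frac{\lambda^{d-1}}{p'(\lambda)}A(\lambda),
\qquad\lambda\in\Omega.$$
Since $A(t)$ is an integral of rank one operators, its trace norm satisfies
$\|A(t)\|_1\le Ce^{2R|\Im t|}$.

For $r/4<|\lambda|<4r$ write $G=G_r'+G_r''$, where the two terms come from the
frequencies $|\xi|\le8r$ and $|\xi|>8r$ respectively. By \eqref{eq:pdiff},
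$G_r''$ is analytic across $\Real_+$ and $\|G_r''\|\le C/r$. The other term is
$$G_r'(\lambda)=(2\pi)^{-d}\int_0^{8r}\frac{t^{d-1}A(t)}{p(t)-p(\lambda)}\,dt.$$
If $\Re\lambda>0$ and $|\Im\lambda|<1$, we replace the segment
$|t-\Re\lambda|\le1$ by a semicircle on the side of the real axis opposite to
$\lambda$. With \eqref{eq:pdiff}, this shows that in all cases
\begin{equation}\label{eq:trace}
\|G_r'(\lambda)\|_1\le Cr^{d-1}\log r.
\end{equation}
It also shows that $G_r'$ continues analytically across $\Real_+$ from either
side, as a trace class operator. By the residue theorem,
$G(t+i0)-G(t-i0)=iT(t)$. Therefore $G$ continues from $\Lambda_0$ to an analytic
function $R_0$ on $\Lambda$, and
$$R_0(\lambda)=G(\lambda)-imT(\lambda),\qquad\lambda\in\Lambda_m.$$
Here and below, functions on $\Omega$ are evaluated at the projection of
$\lambda$.

By the analytic Fredholm theorem, $R_V=R_0(I+VR_0)^{-1}$ is a meromorphic
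continuation of $\chi(P-p(\lambda))^{-1}\chi$ to $\Lambda$. Since
$(I+VR_0)^{-1}=I-VR_V$, its poles are exactly the points at which $I+VR_0$ is not
invertible. We count them with the Gohberg--Sigal multiplicity of $I+VR_0$; see
\cite[Appendix C]{dy-zw}. There are none on $\Lambda_0$.

These definitions also make sense for complex $V$. If
$V=(x_1+ix_2)1_{\{|x|<1\}}$, then, as in \cite{chex}, rotations conjugate the
compact operator $VR_0$ to $e^{i\phi}VR_0$ for every $\phi$. Its spectrum is
therefore $\{0\}$, and there are no resonances.

We return to real $V$. For large $r$ and $\lambda\in\Lambda$ with
$r/4<|\lambda|<4r$, set
$$D_r(\lambda)=\det\big(I+(I+VG_r'')^{-1}V(R_0-G_r'')\big).$$
This function is analytic, and its zeros are the resonances, with multiplicity.
On $\Lambda_m$ it factors as $D_r=D_r^0F_m$, where
$$D_r^0=\det\big(I+(I+VG_r'')^{-1}VG_r'\big),\qquad
F_m(\lambda)=\det\big(I-im\,\tau(\lambda)T(\lambda)\big).$$
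The function $D_r^0$ does not vanish, so the zeros of $F_m$ give the resonances
on $\Lambda_m$. On $\Omega'$ we have $\|G_r'\|\le C/r$, and so by
\eqref{eq:trace}
\begin{equation}\label{eq:D0}
\big|\log|D_r^0(\lambda)|\big|\le Cr^{d-1}\log r,\qquad\lambda\in\Omega'.
\end{equation}

The upper bounds follow by the method of \cite{zwupper,vodev}. The inequalities
for singular values $s_j$ which we use may be found in \cite[Appendix B]{dy-zw}.

\begin{lemma}\label{l:upper}
For large $r$, $r/4<|\lambda|<4r$ and $|m|\le r$, we have $\log|D_r|\le Cr^d$ on
the closure of $\Lambda_m$ in $\Lambda$, and $\log|F_m|\le Cr^d$ on $\Omega'$.
Consequently $n(r)\le Cr^d$ for large $r$, and in case \eqref{eq:R}
$n_m(r)=O(r^d)$ for each $m$.
\end{lemma}

\begin{proof}
The operator $A(\lambda)$ factors through the operator
$L^2(B)\to L^2(\Sphere^{d-1})$ with kernel $e^{-i\lambda y\cdot\omega}$.
Truncating the exponential series at degree $l$ approximates the latter, with
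error at most $Ce^{eR|\lambda|-l}$, by an operator of rank $O(l^{d-1})$. Hence
this operator and $mT(\lambda)$ both have singular values satisfying
\begin{equation}\label{eq:sv}
s_j\le\exp(Cr-cj^{1/(d-1)}).
\end{equation}
In particular $\sum\log(1+Cs_j)\le Cr^d$. The bounds on $F_m$ and $D_r$ now
follow from \eqref{eq:trace} and the inequalities
$|\det(I+X)|\le\prod(1+s_j(X))$ and $s_{2j-1}(X+Y)\le s_j(X)+s_j(Y)$.

By \eqref{eq:D0}, $\log|D_r(re^{i\pi/2})|\geq-r^d$ for large $r$. Apply Jensen's
formula to $\zeta\mapsto D_r(r\zeta)$, after mapping
$\{1/4<|\zeta|<4,\ |\arg\zeta|<b\}$ conformally onto a disk. Here $b=7\pi/8$ for
$n$, and $b=2\pi(|m|+2)$ for $n_m$. We find that a fixed compact subset contains
$O(r^d)$ zeros. Summing over dyadic values of $r$ finishes the proof.
\end{proof}

\section{Lower bounds on $F_m(-i\sigma)$ when $V$ is real}\label{s:lower}

In this section we assume the hypotheses of one of Theorems
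\ref{t:odd}--\ref{t:sign}. Almost every point at which $V\ne0$ is thick. After a
translation we may therefore suppose that $x_0$ and $-x_0$ are thick points, with
$x_0\ne0$.

In case \eqref{eq:R} we call every sufficiently large $\sigma>0$
{\em admissible}. In case \eqref{eq:S} the admissible values are
\begin{equation}\label{eq:adm}
\sigma=2\pi^2(j+1/4)^2,\qquad j\ \text{a sufficiently large integer}.
\end{equation}
The main result of the section is the following.

\begin{prop}\label{p:lower}
There are constants $c_0>0$ and $m_1$ with the following property. If
$\mathcal M\subset\Integers\setminus\{0\}$ is finite and $\sigma$ is admissible
and sufficiently large, then
$$\log|F_m(-i\sigma)|\geq c_0\sigma^d$$
for all but at most $m_1$ elements $m$ of $\mathcal M$. If $V$ has thick support,
or in the setting of Theorem \ref{t:sign}, we may take $m_1=0$.
\end{prop}

For $a\in L^2(\Sphere^{d-1})$ define the entire function
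$$u_a(x)=\int_{\Sphere^{d-1}}e^{\sigma x\cdot\omega}a(\omega)\,d\omega.$$
Let $Ea$ be its restriction to $B$, and let $(Ja)(\omega)=a(-\omega)$. Then
$A(-i\sigma)=EJE^*$. Writing $z(\sigma)=p(-i\sigma)$, we have
$$iT(-i\sigma)=\beta EJE^*,\qquad
\beta=(2\pi)^{1-d}\frac{(-i\sigma)^{d-1}}{z'(\sigma)},\qquad
c\le|\beta|\le C\sigma^{d-1}.$$
Set $K=\kappa\beta E^*\tau(-i\sigma)E$, with a sign
$\kappa=\kappa(\sigma)=\pm1$ to be chosen in the next lemma. Then
\begin{equation}\label{eq:prod}
F_m(-i\sigma)=\det(I-\kappa mJK)=\prod_j(1-\kappa m\mu_j),
\end{equation}
where the $\mu_j$ are the nonzero eigenvalues of $JK$, repeated according to
algebraic multiplicity and ordered by decreasing modulus.

The singular values of $E$, and hence those of $JK$, satisfy \eqref{eq:sv} with
$r=\sigma$. By Weyl's inequality $|\mu_j|^j\le s_1\cdots s_j$, so do the
$|\mu_j|$, with a smaller $c$. Thus
\begin{equation}\label{eq:count}
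\#\{j:\ |\mu_j|\geq e^{-\sigma}\}\le C_1\sigma^{d-1},\qquad
\sum_j\min(1,|\mu_j|)\le C_1\sigma^{d-1}.
\end{equation}

The next lemma is the only place where the parity of $d$ and the nonlocality of
$P_0$ are used. Inner products are linear in the first entry.

\begin{lemma}\label{l:diss}
For admissible $\sigma$ the sign $\kappa$ can be chosen so that
\begin{equation}\label{eq:diss}
\Im\langle Ka,a\rangle\geq e^{-\sqrt\sigma}\|Vu_a\|_{-2}^2
\qquad\text{for all }a\in L^2(\Sphere^{d-1}).
\end{equation}
In the setting of Theorem \ref{t:sign} we have in addition
$\Im\langle Ka,a\rangle\geq|\langle Ka,a\rangle|/4$.
\end{lemma}

\begin{proof}
Write $z=z(\sigma)$, $\tau=\tau(-i\sigma)$ and $u=Ea$. Since $P$ is self-adjoint,
\eqref{eq:tau} gives
$$\Im\langle\tau u,u\rangle=-\Im z\,\|(P-z)^{-1}Vu\|^2.$$
Moreover $\|Vu\|_{-2}\le C\sigma^2\|(P-z)^{-1}Vu\|$, because
$P-z:L^2\to H^{-2}$ has norm $O(\sigma^2)$. Hence \eqref{eq:diss} holds if
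$\beta$ is real and $|\Im z|\geq\sigma^5e^{-\sqrt\sigma}$.

In the setting of Theorem \ref{t:odd}, put $t=\sqrt{\sigma/2}$. Then
$$z=-\sigma^2+\epsilon e^{-t+it},\qquad \Im z=\epsilon e^{-t}\sin t.$$
The values \eqref{eq:adm} correspond to $t=\pi(j+1/4)$, and these are critical
points of $\Im z$. At them $z'$ is real and
$|\Im z|=2^{-1/2}|\epsilon|e^{-\sqrt{\sigma/2}}$. As $d$ is odd, $\beta$ is real.

In case \eqref{eq:R}, $z=-i\sqrt{\sigma^2-M^2}$ and $z'$ is purely imaginary. If
$d$ is even, $\beta$ is again real.

In the setting of Theorem \ref{t:sign}, $\beta$ is purely imaginary and
$\tau=\pm|V|^{1/2}(I+O(\sigma^{-1}))|V|^{1/2}$. For the appropriate $\kappa$ and
large $\sigma$,
$$\Im\langle Ka,a\rangle\geq\tfrac12|\beta|\,\||V|^{1/2}u\|^2,\qquad
|\langle Ka,a\rangle|\le2|\beta|\,\||V|^{1/2}u\|^2.$$
These imply both assertions.
\end{proof}

We record some crude bounds. With $L=3\sqrt d\,R$, $h(a)=\sup_{\supp V}|u_a|$ and
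$\sigma$ large,
\begin{gather}
\|Vu_a\|_{-2}+\sup_{Q_\Complex(0,2R)}|u_a|\le e^{L\sigma}\|a\|,
\label{eq:crude1}\\
\|Ka\|\le e^{L\sigma}h(a),\qquad|\langle Ka,a\rangle|\le\sigma^dh(a)^2.
\label{eq:crude2}
\end{gather}

\begin{lemma}\label{l:angle}
There is a $\gamma>0$ such that, for all sufficiently large admissible $\sigma$,
$$|\Im\mu_j|\geq e^{-\gamma\sigma}|\mu_j|\quad
\text{whenever }|\mu_j|\geq e^{-\sigma}.$$
If $V$ has thick support, or in the setting of Theorem \ref{t:sign}, this holds
for every $\gamma>0$.
\end{lemma}

\begin{proof}
Let $JKa=\mu a$ with $\|a\|=1$ and $|\mu|\geq e^{-\sigma}$. Put $h=h(a)$,
$\eta=\|Vu_a\|_{-2}$ and $N=e^{L\sigma}$. By \eqref{eq:crude2},
$h\geq e^{-(L+1)\sigma}$. In particular the analytic function $u_a$ is not zero,
so $\eta>0$. Since $\langle Ka,a\rangle=\mu\langle Ja,a\rangle$ and
$\langle Ja,a\rangle$ is real,
\begin{equation}\label{eq:angle}
\frac{|\Im\mu|}{|\mu|}=\frac{\Im\langle Ka,a\rangle}{|\langle Ka,a\rangle|}
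\geq\sigma^{-d}e^{-\sqrt\sigma}\Big(\frac\eta h\Big)^2.
\end{equation}
In the setting of Theorem \ref{t:sign} the middle term is at least $1/4$, and we
are done.

In general, \eqref{eq:crude1} and Lemma \ref{l:prop}, applied to $Q(0,R)$, give
\begin{equation}\label{eq:holder}
h\le C\eta^\vartheta N^{1-\vartheta}
\end{equation}
for some $\vartheta\in(0,1)$. Therefore
$$\frac\eta h\geq c\Big(\frac hN\Big)^{(1-\vartheta)/\vartheta}
\geq c\exp\Big(-(2L+1)\frac{1-\vartheta}{\vartheta}\,\sigma\Big).$$
By \eqref{eq:angle}, any $\gamma>2(2L+1)(1-\vartheta)/\vartheta$ will do.

Suppose now that $V$ has thick support, and let $\vartheta<1$ be arbitrary. Cover
the boundary of the unbounded component of $\Real^d\setminus\supp V$ by finitely
many of the cubes given by Lemma \ref{l:thick}. Then
$|u_a|\le C_\vartheta\eta^\vartheta N^{1-\vartheta}$ on this boundary. Since
$\Delta u_a=\sigma^2u_a$, the function $|u_a|^2$ is subharmonic, and the same
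bound holds on $\supp V$. Thus \eqref{eq:holder} holds for every $\vartheta<1$,
and $\gamma$ may be taken arbitrarily small.
\end{proof}

We next show that the product of the large eigenvalues is of maximal size. As $K$
is not self-adjoint, a bound on singular values would not suffice. We use instead
the definite invariant subspaces of an operator which is dissipative for an
indefinite inner product, a standard device in the theory of Kre\u\i n spaces.

\begin{lemma}\label{l:large}
There is a $c_1>0$ such that $\sum_j\log^+|\mu_j|\geq c_1\sigma^d$ for all
sufficiently large admissible $\sigma$.
\end{lemma}

\begin{proof}
Put $\ell=|x_0|$ and $\Theta=e^{\ell\sigma/4}$. We first construct a space $\Phi$
of even functions on $\Sphere^{d-1}$, of dimension $\nu\geq c\sigma^{d-1}$, whose
orthogonal projection $\Pi_\Phi$ satisfies
\begin{equation}\label{eq:obs}
\Im\langle Ka,a\rangle+\|a\|^2\geq\Theta\|\Pi_\Phi a\|^2
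\qquad\text{for all }a\in L^2(\Sphere^{d-1}).
\end{equation}

Let $\eta=\|Vu_a\|_{-2}+\|a\|$. Apply Lemma \ref{l:thick} at $\pm x_0$, with
$N=e^{L\sigma}\eta$ and $1-\vartheta=\ell/(8L)$. This gives an $s>0$, independent
of $a$ and $\sigma$, such that
\begin{equation}\label{eq:near}
|u_a(\pm x_0+x)|\le Ce^{\ell\sigma/8}\eta\qquad\text{for }|x|<s.
\end{equation}
If $b\in L^2(\Sphere^{d-1})$ has spherical harmonic components $b_l$, then by the
Funk--Hecke formula
$$\int_{|x|<s}|u_b|^2dx=(2\pi)^d\sigma^{2-d}\sum_l\|b_l\|^2
\int_0^sI_{l+d/2-1}(\sigma t)^2\,t\,dt.$$
The modified Bessel function of a positive argument decreases as its nonnegative
order increases \cite[\S10.37]{nist}. If $j=\lfloor\sigma s/8\rfloor$ and
$t\geq s/2$, the first term of its power series gives
$I_j(\sigma t)\geq(2j)^j/j!\geq2^j$. So for large $\sigma$ the coefficient of
$\|b_l\|^2$ is at least $1$ for all $l\le\sigma s/10$.

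Let $\mathcal P$ be the span of the spherical harmonics of these degrees. Taking
$b=e^{\pm\sigma x_0\cdot\omega}a$ and using \eqref{eq:near}, we obtain
$$|\langle a,e^{\pm\sigma x_0\cdot\omega}Y\rangle|
\le Ce^{\ell\sigma/8}\eta\|Y\|,\qquad Y\in\mathcal P.$$
Hence a bound of the same form holds for $|\langle a,\phi_Y\rangle|$, where
$\phi_Y$ is the even function
$$\phi_Y=e^{\sigma x_0\cdot\omega}Y+e^{-\sigma x_0\cdot\omega}JY.$$

Let $q$ be the relative measure of the cap
$\mathcal C=\{\omega:\ x_0\cdot\omega\geq\ell/2\}$. The compression to
$\mathcal P$ of multiplication by $1_{\mathcal C}$ has eigenvalues in $[0,1]$. By
the rotation invariance of $\mathcal P$, its trace is $q\dim\mathcal P$. Thus at
least $(q/2)\dim\mathcal P\geq c\sigma^{d-1}$ of its eigenvalues are at least
$q/2$. For $Y$ in the span of the corresponding eigenvectors,
$$\|\phi_Y\|\geq\|\phi_Y\|_{L^2(\mathcal C)}
\geq\big(\sqrt{q/2}\,e^{\ell\sigma/2}-1\big)\|Y\|.$$
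Let $\Phi$ consist of these $\phi_Y$. For large $\sigma$ it has the required
dimension, and $\|\Pi_\Phi a\|\le e^{-\ell\sigma/4}\eta$. By \eqref{eq:diss},
$\eta^2\le2e^{\sqrt\sigma}(\Im\langle Ka,a\rangle+\|a\|^2)$, and \eqref{eq:obs}
follows.

Now fix $\sigma$. Let $\Pi_l$ be the orthogonal projection onto the span
$\mathcal H_l$ of the spherical harmonics of degree at most $l$, and set
$$K_l=\Pi_lK\Pi_l+ie^{-l}\Pi_l,\qquad X=JK_l.$$
Then $JK_l\to JK$ in norm as $l\to\infty$. The sum of $\log^+|\mu|$ over the
eigenvalues of a compact operator is continuous in norm, so it suffices to bound
this sum for $X$ when $l$ is large. The singular values of $X$ satisfy
\eqref{eq:sv}, and so its eigenvalues satisfy \eqref{eq:count}, with constants
independent of $l$. For large $l$ the space $\Phi_l=\Pi_l\Phi$ consists of even
functions, has dimension $\nu$, and $\|\Pi_\Phi b\|^2\geq\|b\|^2/2$ for
$b\in\Phi_l$.

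Write $[a,b]=\langle Ja,b\rangle$. For $0\ne a\in\mathcal H_l$ we have
$\Im[Xa,a]=\Im\langle K_la,a\rangle>0$. Hence $X$ has no real eigenvalue on
$\mathcal H_l$, and $\mathcal H_l=\mathcal L_+\oplus\mathcal L_-$, where
$\mathcal L_\pm$ is the sum of the generalized eigenspaces with $\pm\Im\mu>0$.
Also,
$$\frac d{dt}[e^{itX}a,e^{itX}a]=-2\Im[Xe^{itX}a,e^{itX}a]<0.$$
If $a\in\mathcal L_\pm$, then $e^{itX}a\to0$ as $t\to\pm\infty$. It follows that
$[\cdot,\cdot]$ is positive definite on $\mathcal L_+$ and negative definite on
$\mathcal L_-$.

Let $a_e$ and $a_o$ be the even and odd parts of $a$, so that
$[a,a]=\|a_e\|^2-\|a_o\|^2$. The map $a\mapsto a_e$ is injective on
$\mathcal L_+$, and $a\mapsto a_o$ is injective on $\mathcal L_-$. Counting
dimensions, we see that the first maps $\mathcal L_+$ onto the even functions in
$\mathcal H_l$. On $\mathcal L_+$ we have $\|a\|^2\le2\|a_e\|^2$ and
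$[a,a]\le\|a_e\|^2$. So on the $\nu$-dimensional space
$\{a\in\mathcal L_+:\ a_e\in\Phi_l\}$, \eqref{eq:obs} gives
$$\Im[Xa,a]\geq(\Theta/2-2)\|a_e\|^2\geq(\Theta/2-2)[a,a].$$

Write $X|_{\mathcal L_+}=X_1+iX_2$, with $X_1$ and $X_2$ self-adjoint for the
inner product $[\cdot,\cdot]$. We have shown that $X_2>0$ and that at least $\nu$
of its eigenvalues are at least $\Theta/2-2$. Therefore
$$\prod(1+|\mu|)\geq|\det(I+X_2-iX_1)|\geq\det(I+X_2)\geq(\Theta/2-1)^\nu,$$
where the product is over the eigenvalues of $X$. The middle inequality, due to
Ostrowski and Taussky, follows on factoring out $(I+X_2)^{1/2}$ from both sides.
Finally, $\log(1+t)\le\log^+t+\min(1,t)$ for $t\geq0$. Hence
$$\sum\log^+|\mu|\geq\nu\log(\Theta/2-1)-C\sigma^{d-1}\geq c_1\sigma^d$$
for large $\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Choose $\rho\in(0,1/2)$, depending on $\mathcal M$, so that the disks
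$\mathcal D_m=\{\mu:\ |1-\kappa m\mu|<\rho\}$, $m\in\mathcal M$, are disjoint.
Let $\nu_m$ be the number of the $\mu_j$ in $\mathcal D_m$. For large $\sigma$
these disks lie in $\{|\mu|\geq e^{-\sigma}\}$, so by \eqref{eq:count}
\begin{equation}\label{eq:defect}
\sum_{m\in\mathcal M}\nu_m\le C_1\sigma^{d-1}.
\end{equation}

If $\mu_j\notin\mathcal D_m$, then
$$\log|1-\kappa m\mu_j|\geq\log^+|\mu_j|-C_{\mathcal M}\min(1,|\mu_j|).$$
If $\mu_j\in\mathcal D_m$, we use Lemma \ref{l:angle} and the elementary
inequality $|1+w|\geq\max(1,|w|)\,|\Im w|/|w|$ to get
$$\log|1-\kappa m\mu_j|\geq\log^+|\mu_j|-\gamma\sigma.$$
Summing, and using \eqref{eq:prod}, \eqref{eq:count} and Lemma \ref{l:large},
$$\log|F_m(-i\sigma)|\geq
c_1\sigma^d-\gamma\sigma\nu_m-C_{\mathcal M}C_1\sigma^{d-1}.$$
By \eqref{eq:defect}, there are at most $4\gamma C_1/c_1$ values of $m$ with
$\gamma\nu_m\geq c_1\sigma^{d-1}/4$. For all the others the right side is at
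least $c_1\sigma^d/2$ when $\sigma$ is large. If $\gamma$ can be taken
arbitrarily small, we choose it so that $4\gamma C_1/c_1<1$.
\end{proof}

\section{Proofs of Theorems \ref{t:odd}, \ref{t:even} and \ref{t:sign}}

The upper bounds were proved in Lemma \ref{l:upper}.

We first prove the lower bound on $n(r)$ in Theorem \ref{t:odd}, Theorem
\ref{t:even}(2) and Theorem \ref{t:sign}. For admissible $\sigma$, consider
$f(\zeta)=D_\sigma(\sigma\zeta)$ on
$$U=\{1/2<|\zeta|<2,\ |\arg\zeta|<3\pi/4\}.$$
By Lemma \ref{l:upper}, $\log|f|\le C\sigma^d$. On the disk
$I=\{|\zeta-i|\le1/4\}$ we have $f(\zeta)=D_\sigma^0(\sigma\zeta)$, so
$\log|f|=O(\sigma^{d-1}\log\sigma)$ there by \eqref{eq:D0}. Finally,
$f(-i)=D^0_\sigma(-i\sigma)F_{-1}(-i\sigma)$. By \eqref{eq:D0} and Proposition
\ref{p:lower}, $\log|f(-i)|\geq c_0\sigma^d/2$ for large $\sigma$.

Lemma \ref{l:zeros} with $N=\sigma^d$ now shows that $f$ has at least
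$c\sigma^d$ zeros in $U$. There are no resonances on $\Lambda_0$, so
$n(2\sigma)\geq c\sigma^d$. For every large $r$ there is an admissible
$\sigma\in[r/4,r/2]$, and so $n(r)\geq cr^d$. None of the constants depends on
$\epsilon$. This completes the proof of Theorem \ref{t:odd}.

It remains to bound $n_m(r)$ from below in case \eqref{eq:R}. There
$\Omega=\{|\lambda|>r_0\}$, and the following lemma controls $F_m$ on the
negative real axis.

\begin{lemma}\label{l:neg}
In case \eqref{eq:R}, $\overline{F_m(\overline\lambda)}=F_{-m}(\lambda)$, and
$$0\le\log|F_m(\lambda)|\le C|m||\lambda|^{d-1}\qquad\text{for }\lambda<-r_0.$$
\end{lemma}

\begin{proof}
The first assertion follows from $\tau(\overline\lambda)=\tau(\lambda)^*$ and
$T(\overline\lambda)=T(\lambda)^*$. For $\lambda<-r_0$ the operator
$\tau(\lambda)$ is self-adjoint, and $T(\lambda)$ is a real multiple of a
nonnegative operator. So $\tau T$ has real eigenvalues $t_j$, and
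$|F_m|=\prod|1-imt_j|\geq1$. The upper bound holds because
$\|\tau T\|_1\le C|\lambda|^{d-1}$.
\end{proof}

Let $\mathcal M\subset\Integers\setminus\{0\}$ be finite, let $r$ be large, and
put $\sigma=r/2$. For $m\in\mathcal M$ consider
$$f(\zeta)=F_m(\sigma\zeta)F_{-m}(\sigma\zeta)\quad\text{on}\quad
U=\{1/2<|\zeta|<2,\ \pi/4<\arg\zeta<7\pi/4\}.$$
By Lemma \ref{l:upper}, $\log|f|\le C\sigma^d$, with $C$ independent of $m$. By
Lemma \ref{l:neg}, $f(\overline\zeta)=\overline{f(\zeta)}$ and
$\log|f|=O(\sigma^{d-1})$ on $I=[-3/2,-1]$. Proposition \ref{p:lower}, applied to
$\mathcal M\cup(-\mathcal M)$, shows that $\log|f(-i)|\geq2c_0\sigma^d$ for all
but at most $m_0=2m_1$ elements $m$ of $\mathcal M$.

For these $m$, Lemma \ref{l:zeros} gives at least $c\sigma^d$ zeros of $f$ in
$U$, with $c$ independent of $m$ and $\mathcal M$. By the symmetry in Lemma
\ref{l:neg}, $F_m$ and $F_{-m}$ contribute equally many. Hence $n_m(r)\geq cr^d$.
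If $m_0+1$ nonzero integers had $\limsup r^{-d}n_m(r)<c$, taking them as
$\mathcal M$ would contradict this. This proves Theorem \ref{t:even}(1). In
Theorem \ref{t:even}(2) and Theorem \ref{t:sign} we have $m_1=0$, so there are no
exceptional sheets. \qed

\begin{thebibliography}{99}

\bibitem{chex} T. Christiansen, {\em Schr\"odinger operators with complex-valued
potentials and no resonances}, Duke Math. J. {\bf 133} (2006), 313--323.

\bibitem{ch} T. J. Christiansen, {\em Lower bounds for resonance counting
functions for Schr\"odinger operators with fixed sign potentials in even
dimensions}, J. Spectr. Theory {\bf 5} (2015), 571--597.

\bibitem{chrig} T. J. Christiansen, {\em Resonant rigidity for Schr\"odinger
operators in even dimensions}, arXiv:1712.07636.

\bibitem{ch-hi1} T. Christiansen and P. D. Hislop, {\em The resonance counting
function for Schr\"odinger operators with generic potentials}, Math. Res. Lett.
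{\bf 12} (2005), 821--826.

\bibitem{ch-hi2} T. J. Christiansen and P. D. Hislop, {\em Maximal order of
growth for the resonance counting functions for generic potentials in even
dimensions}, Indiana Univ. Math. J. {\bf 59} (2010), 621--660.

\bibitem{ch-hi4} T. J. Christiansen and P. D. Hislop, {\em Some remarks on
resonances in even-dimensional Euclidean scattering}, arXiv:1307.5822.

\bibitem{cun} T. Cunningham, {\em Schr\"odinger operators with generic potentials
achieve maximal resonance density}, arXiv:2606.09358.

\bibitem{dinh-vu} T.-C. Dinh and D.-V. Vu, {\em Asymptotic number of scattering
resonances for generic Schr\"odinger operators}, Comm. Math. Phys. {\bf 326}
(2014), 185--208.

\bibitem{dy-zw} S. Dyatlov and M. Zworski, {\em Mathematical theory of scattering
resonances}, Graduate Studies in Mathematics 200, Amer. Math. Soc., 2019.

\bibitem{hksw} E. O. Hiltunen, J. Kraisler, J. C. Schotland and M. I. Weinstein,
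{\em Nonlocal PDEs and quantum optics: bound states and resonances},
arXiv:2306.10431.

\bibitem{l-p} P. D. Lax and R. S. Phillips, {\em Decaying modes for the wave
equation in the exterior of an obstacle}, Comm. Pure Appl. Math. {\bf 22} (1969),
737--787.

\bibitem{nist} F. W. J. Olver et al. (eds.), {\em NIST handbook of mathematical
functions}, Cambridge University Press, 2010.

\bibitem{sab} A. S\'a Barreto, {\em Remarks on the distribution of resonances in
odd dimensional Euclidean scattering}, Asymptot. Anal. {\bf 27} (2001), 161--170.

\bibitem{sm-zw} H. F. Smith and M. Zworski, {\em Heat traces and existence of
scattering resonances for bounded potentials}, Ann. Inst. Fourier {\bf 66}
(2016), 455--475.

\bibitem{toprak} E. Toprak, {\em Bounds on the number of scattering poles of
half-Laplacian in odd dimensions, $d\geq3$}, arXiv:2304.01493.

\bibitem{vasy} A. Vasy, {\em Scattering poles for negative potentials}, Comm.
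Partial Differential Equations {\bf 22} (1997), 185--194.

\bibitem{vessella} S. Vessella, {\em A continuous dependence result in the
analytic continuation problem}, Forum Math. {\bf 11} (1999), 695--703.

\bibitem{vodev} G. Vodev, {\em Sharp bounds on the number of scattering poles in
even-dimensional spaces}, Duke Math. J. {\bf 74} (1994), 1--17; {\em Sharp bounds
on the number of scattering poles in the two-dimensional case}, Math. Nachr.
{\bf 170} (1994), 287--297.

\bibitem{zwrad} M. Zworski, {\em Sharp polynomial bounds on the number of
scattering poles of radial potentials}, J. Funct. Anal. {\bf 82} (1989),
370--403.

\bibitem{zwupper} M. Zworski, {\em Sharp polynomial bounds on the number of
scattering poles}, Duke Math. J. {\bf 59} (1989), 311--323.

\bibitem{zwsurvey} M. Zworski, {\em Mathematical study of scattering resonances},
Bull. Math. Sci. {\bf 7} (2017), 1--85.

\end{thebibliography}

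\end{document}
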